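\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\dist{\mathop{\rm dist}}
\def\tr{\mathop{\rm tr}}
\def\cL{{\cal L}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\thispagestyle{empty}
\begin{center}
{\Large \bf Bent Domain Walls as Extremal Braneworlds}\\
\vspace{1.5cm}
ABSTRACT
\end{center}
We study warped compactifications bounded by two walls, with any number of extra dimensions and any bulk matter obeying the null energy condition. When the sum of the redshifted tensions is positive, the same tensions and the same $4D$ curvature are realized by a pair of bent walls in empty $AdS_5$. We prove that this solution has the heaviest Kaluza-Klein gravitons, level by level, and that equality at a single level forces the $AdS_5$ geometry. For two walls of positive tension this determines the smallest magnitude of the cosmological constant compatible with given tensions and a given Kaluza-Klein gap. The minimum is reached in the empty bulk, so neither bulk scalars nor further dimensions can improve on it.
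\newpage

\section{Introduction}

Warped extra dimensions bounded by domain walls have been a standard source of mass hierarchies since the model of Randall and Sundrum \cite{rs}. Its walls are flat, which requires tuned tensions, one of them negative. Kaloper \cite{kal} relaxed the tuning and listed the pairs of parallel curved walls in a $5D$ bulk of constant curvature (see also \cite{nih,dfgk}). Among them are pairs in which both tensions are positive and the wall curvature lies far below the scale set by the tensions. For the parameters he used to generate the hierarchy, the remaining cosmological constant was still too large. He asked whether bulk scalars or additional dimensions could make the cancellation more efficient.

Later work showed what the cancellation costs in an empty bulk. The solution with two positive tensions has an ultralight massive graviton \cite{kmp}, similar to that of a single $AdS_4$ wall \cite{kr,light}, and above it a tower with masses of the order of the $4D$ curvature scale. These results use the explicit metric. For general bulks there are sum rules that restrict the signs of the tensions \cite{sum}. There are also rigorous bounds on graviton masses, due to De Luca, De Ponti, Mondino and Tomasiello \cite{dlt,neg,ddmt}, whose upper bounds involve quantities that must be read off from the bulk solution. The latest \cite{ddmt} uses the diameter of the internal space and the largest gradient of the warp factor. Recent studies of the spectrum between walls \cite{recent} treat particular families of $5D$ backgrounds.

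Here we find the optimal upper bound on every graviton mass in terms of the walls alone. The input is the $4D$ curvature and the two redshifted tensions, whose sum must be positive. The matter, the topology and the number of extra dimensions are arbitrary, subject only to the null energy condition. The backgrounds that saturate the bound are the horizon-free $AdS_5$ solutions of \cite{kal}. This answers Kaloper's question at fixed tensions and fixed Kaluza-Klein gap: nothing in this class does better than his solution.

The proof draws on several ideas from geometry. Test functions with disjoint supports go back to Cheng \cite{cheng}. Separating surfaces of prescribed mean curvature were used by Gromov and others to estimate the width of a region between two boundaries \cite{gromov}. Our preliminary estimate of the distance between the walls adapts the comparison theory of Kasue and Sakurai \cite{sak}. What is new, to our knowledge, is the comparison of the whole spectrum, its rigidity, and the resulting bound on the cosmological constant.

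Section 2 describes the backgrounds and the distance estimate. Section 3 states the main result, and Section 4 applies it to walls of positive tension. After the Conclusions, the Appendix gives the proofs.

\section{Solutions}

We work with Einstein gravity in $4+n$ dimensions, $G_{MN}=\kappa^2T_{MN}$, for any $n\ge1$. The backgrounds are
\be
ds^2=a^2(y)\left(ds_4^2+g_{ij}(y)dy^idy^j\right).
\label{metric}
\ee
The metric $ds_4^2$ is maximally symmetric, with $R_{\mu\nu}=3H^2g_{\mu\nu}$. As in \cite{kal}, $H^2$ may have either sign, and we write $|H|=\sqrt{|H^2|}$. The internal space $X$ is a compact connected manifold on which $g$ and $a>0$ are smooth. Distances will always be measured with $g$, so they are light travel times in $4D$ units.

In the bulk we assume only the null energy condition, $T_{MN}N^MN^N\ge0$ for null $N$. This allows scalars with positive kinetic terms and any potential, form fluxes, and thick branes made of such fields.

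The boundary of $X$ consists of two disjoint nonempty walls $W_1$ and $W_2$, each of which may have several components. They are $Z_2$ fixed planes, with no curvature terms in their action. The $4D$ components of their stress tensor are $S^\mu{}_\nu=-\sigma\delta^\mu{}_\nu$. The tension $\sigma$ may depend on the bulk fields and vary along the wall, and the stresses in the compact directions are arbitrary. We define the redshifted tensions by
\be
\tau_i=\frac{\kappa^2}{6}\min_{W_i}\,(a\sigma),\qquad i=1,2 .
\label{tau}
\ee
They have the dimension of mass.

Consider first an empty $5D$ bulk with a negative cosmological constant. Write the metric as $a_0^2(z)(ds_4^2+dz^2)$ with $0\le z\le\ell$ and $a_0(0)=1$, and let $h=a_0'/a_0$. The field equations and junction conditions are
\be
h'=h^2-H^2,\qquad h(0)=-\tau_1,\qquad h(\ell)=\tau_2 .
\label{ode}
\ee
They imply $h'=\mu^2a_0^2$, where $\mu^2=\tau_1^2-H^2$ and $1/\mu$ is the $AdS_5$ radius. In the proper coordinate $dw=a_0dz$ one has $a_0=\cosh\mu w-(\tau_1/\mu)\sinh\mu w$, which is the warp factor of \cite{kal}. We call this solution the {\it slab}. It exists exactly when $\tau_1+\tau_2>0$ and $h^2>H^2$ for all $h\in[-\tau_1,\tau_2]$. Its width is
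\be
\ell=\int_{-\tau_1}^{\tau_2}\frac{dh}{h^2-H^2}.
\label{ell}
\ee

The first step is to show that the slabs already realize all the wall data with $\tau_1+\tau_2>0$.

\medskip\noindent
{\bf (I)} {\it For any background (\ref{metric}) with $\tau_1+\tau_2>0$, the slab with the same $\tau_1,\tau_2,H^2$ exists, and $\dist(W_1,W_2)\ge\ell$. Equality holds if and only if $X=[0,\ell]\times F$ and
\be
ds^2=b^2(x)\left[a_0^2(z)\left(ds_4^2+dz^2\right)+ds_F^2\right],\qquad x\in F,
\label{split}
\ee
for a closed manifold $F$ and a positive function $b$ on it. For $n=1$ this is the slab itself.}
\medskip

Label the walls so that $\tau_1\ge\tau_2$. There are then three possibilities:

$\bullet$ $H^2<0$, with $|H|\ell=\arctan(\tau_1/|H|)+\arctan(\tau_2/|H|)$;

$\bullet$ $H^2=0$ and $\tau_1>-\tau_2>0$, with $\ell=1/|\tau_2|-1/\tau_1$, as in \cite{rs};

$\bullet$ $H^2>0$ and $\tau_1>-\tau_2>|H|$.

\noindent
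In particular, two walls of positive tension must be $AdS_4$ in every dimension. In five dimensions this is well known \cite{kr,sum}. The inflating pair with positive tensions in \cite{kal} is not an exception, because its warp factor vanishes between the walls. Flat bounces between positive tension walls have been built in six dimensions, for instance by joining two cones at their tips \cite{six}. By (I), any such model must violate one of our assumptions, which in that example is smoothness.

\section{Graviton Masses}

A transverse traceless perturbation $\delta g_{\mu\nu}=a^2\psi(y)e_{\mu\nu}(x)$ describes a $4D$ graviton of mass $m$ when
\be
\cL\psi\equiv a^{-(n+2)}\nabla\cdot\left(a^{n+2}\nabla\psi\right)=-m^2\psi ,
\label{spin2}
\ee
with vanishing normal derivative on the walls. This equation does not depend on the matter content \cite{spin2}. We list the masses with multiplicity as $0=m_0<m_1\le m_2\le\dots$. For the slab we denote them by $M_k=M_k(\tau_1,\tau_2,H^2)$, so that
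\be
\psi''+3h\psi'+M_k^2\psi=0,\qquad \psi'(0)=\psi'(\ell)=0 .
\label{model}
\ee
Our main result is the following.

\medskip\noindent
{\bf (II)} {\it For any background (\ref{metric}) with $\tau_1+\tau_2>0$,
\be
m_k\le M_k(\tau_1,\tau_2,H^2)\qquad\mbox{for all }k\ge1 .
\label{main}
\ee
If equality holds for one $k\ge1$, the metric has the form (\ref{split}).}
\medskip

This does not follow from (I) alone. A longer bulk need not have lighter gravitons, since a steep warp factor raises their masses, and we assume nothing about its slope. The distance functions from the two walls provide enough test functions for $k=1$. For higher $k$ we construct $k-1$ surfaces inside the bulk, one for each interior extremum of the slab wave function. Each surface focuses light rays on both of its sides at least as strongly as the corresponding slice of the slab. We then transplant the $k+1$ lobes of the wave function onto these surfaces and the two walls, and show that the lobes do not overlap.

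The bound cannot be improved in any dimension. For $n=1$ the slab saturates all levels at once. For $n\ge2$ the product of the slab with a flat torus obeys the null energy condition in the bulk, and it saturates any given number of levels when the torus is small enough. Its walls have anisotropic stresses. If instead the walls carry pure tension and $n\ge2$, then (\ref{main}) is always strict. Indeed, in (\ref{split}) the extrinsic curvature of the walls vanishes along $F$, so isotropy would require $\tau_1=\tau_2=0$.

For $\tau_1+\tau_2<0$ no bound of this kind exists. Take $n=1$, and let $a'/a$ run linearly from $-\tau_1$ to $\tau_2$ over an interval of length $\delta$. The null energy condition reads $(a'/a)'\le(a'/a)^2-H^2$ and holds for small $\delta$, while $m_1\sim\pi/\delta$ diverges.

Estimating the slab spectrum, as we do in the Appendix, turns (\ref{main}) into the explicit inequality
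\be
m_k^2\le\left(k+\tfrac12\right)^2\frac{\pi^2}{\ell^2}+\frac94H^2 ,
\label{closed}
\ee
with $\ell$ given by (\ref{ell}). For $H^2\ge0$ the factor $(k+\frac12)\pi$ can be replaced by $j_k$, the $k$-th positive zero of the Bessel function $J_1$. For flat walls this gives
\be
m_k\le\frac{j_k\,|\tau_2|}{1-|\tau_2|/\tau_1}.
\label{flat}
\ee
At large hierarchy the right hand side becomes the familiar spectrum of the Randall-Sundrum model. Thus stabilizing fields \cite{gw}, however strong their backreaction, can only lower the graviton masses relative to the redshifted wall tensions.

\section{Positive Tension Walls}

Now let $\tau_1,\tau_2>0$, so that $H^2<0$ by (I). In an empty flat $5D$ bulk, a wall would have $H^2=\tau_i^2$. The fraction of this curvature that survives the cancellation is therefore measured by
\be
\epsilon_i=\frac{|H|^2}{\tau_i^2},\qquad
\epsilon=\epsilon_1+\epsilon_2=\frac{|H|^2}{\tau^2},\qquad
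\frac1{\tau^2}\equiv\frac1{\tau_1^2}+\frac1{\tau_2^2}.
\ee
Combining (II) with an estimate of $M_1$ from the Appendix, we obtain
\be
(2-\epsilon)\,m_1^2\le3\epsilon\,|H|^2 .
\label{light}
\ee
Moreover $|H|\ell\to\pi$ as $\epsilon\to0$, so (\ref{closed}) gives, for each fixed $k$,
\be
m_k^2\le\left[(k-1)(k+2)+O(\sqrt\epsilon)\right]|H|^2 .
\label{tower}
\ee
The slab saturates both inequalities in this limit. The ultralight graviton of \cite{kmp}, and a tower at the $4D$ curvature scale, are thus forced by the cancellation itself, whatever fills the bulk.

We can also read (II) as a bound on the cosmological constant. First, $M_k$ is strictly decreasing in $H^2$ at fixed $\tau_i$. To see this, keep the warp factor of a slab and replace $ds_4^2$ by a metric with a smaller value $\tilde H^2<H^2$. The new background has the same $\tau_i$ and the same masses. It obeys the null energy condition strictly, since $h'<h^2-\tilde H^2$, so it is not a slab. Hence (II) gives $M_k(H^2)<M_k(\tilde H^2)$.

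For positive tensions $M_1$ is continuous in $|H|$. It tends to zero with $|H|$ by (\ref{light}), and it grows without bound at large $|H|$ by (\ref{lower}) below. The equation $M_1(\tau_1,\tau_2,-H_*^2)=m_1$ therefore has exactly one solution $H_*>0$, and (II) becomes:

\medskip\noindent
{\bf (III)} {\it Every background (\ref{metric}) with $\tau_1,\tau_2>0$ and Kaluza-Klein gap $m_1$ has
\be
H^2\le-H_*^2(\tau_1,\tau_2,m_1).
\label{cc}
\ee
The slab attains this value, and every background that attains it has the form (\ref{split}).}
\medskip

An explicit version follows by rearranging (\ref{light}):
\be
3|H|^4+m_1^2|H|^2\ge2m_1^2\tau^2 .
\ee
For $m_1\ll\tau$ it is asymptotically exact, and $H_*^4\simeq\frac23m_1^2\tau^2$. The $4D$ curvature scale is then at least of the order of the geometric mean of the gap and the redshifted tension.

To see the size of the effect, use the $5D$ conventions of \cite{kal}, with $\kappa^2=8\pi/M_*^3$ and $a=m_{EW}/M_*$ on our wall $W_2$. Then $\tau_2=\frac{4\pi}3(\sigma/M_*^4)\,m_{EW}$, and a natural tension gives $\tau\sim1$ TeV when $\tau_1\gg\tau_2$. Requiring $m_1\ge10^{-3}$ eV forces $|H|\gtrsim3\times10^4$ eV. Conversely, $|H|\sim10^{-33}$ eV forces $m_1\lesssim10^{-78}$ eV. These statements concern masses only. They do not forbid tuning $H$ to a small value, and the light gravitons may couple weakly to our wall, as in \cite{kmp}.

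\section{Conclusions}

The bent walls of \cite{kal} were found as solutions of the simplest bulk theory. We have shown that the horizon-free ones in $AdS_5$ are extremal in a much larger class. Among all smooth warped compactifications with two walls and the null energy condition, they have the heaviest gravitons at every level for given $\tau_1$, $\tau_2$ and $H^2$. For positive tensions they also have the smallest cosmological constant, in magnitude, for a given gap.

A more efficient cancellation must therefore give up one of our assumptions. The possibilities include violations of the null energy condition in the bulk, singular internal spaces, and curvature terms on the walls or beyond Einstein gravity in the bulk. We have not discussed scalar perturbations. The bounds hold for stable and unstable backgrounds alike.

\appendix
\section{Appendix}

\noindent{\bf 1. Focusing.}
For a function $\phi$ on $X$ with $\nabla\phi\ne0$, define
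\be
\Theta[\phi]=\frac13\,a^{-(n+2)}\,\nabla\cdot\left(a^{n+2}\frac{\nabla\phi}{|\nabla\phi|}\right).
\ee
This is one third of the weighted mean curvature of the level surface, and depends only on that surface and its orientation. If two smooth regions touch at a point and one contains the other, then $\Theta$ of the larger is at most $\Theta$ of the smaller there, with outward orientations.

The junction condition is $K^a{}_b-K\delta^a{}_b=\frac12\kappa^2S^a{}_b$, with the normal $\nu$ pointing out of $X$. Let $A=\ln a$. The $4D$ components of the extrinsic curvature are $a^{-1}\partial_\nu A\,\delta^\mu{}_\rho$, and its trace is $K=a^{-1}[\nabla\cdot\nu+(n+3)\partial_\nu A]$. The $4D$ components of the junction condition therefore give
\be
\Theta=\kappa^2a\sigma/6\ge\tau_i\qquad\mbox{on }W_i .
\label{junction}
\ee

Next let $|\nabla\rho|=1$, and let a prime denote the derivative along the geodesic flow of $\nabla\rho$. Let $N$ be the null vector formed from $\nabla\rho$ and a unit timelike vector of $ds_4^2$. The conformal transformation of the Ricci tensor and the Bochner identity give
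\begin{align}
\kappa^2T(N,N)&=-3H^2+{\rm Ric}_g(\nabla\rho,\nabla\rho)-(n+2)(A''-A'^2),\\
(\Delta\rho)'&=-|\nabla^2\rho|^2-{\rm Ric}_g(\nabla\rho,\nabla\rho).
\end{align}
The first line is the weighted Ricci tensor of negative effective dimension used in \cite{neg}. Put $B=\nabla^2\rho+A'(g-d\rho\otimes d\rho)$. Then $\Theta=\Theta[\rho]$ satisfies $3\Theta=\cL\rho=\tr B+3A'$, and the two identities combine into
\be
\Theta'=\Theta^2-H^2-\frac13|B|^2-\frac19(\tr B)^2-\frac{\kappa^2}3T(N,N)\ \le\ \Theta^2-H^2 .
\label{ray}
\ee

\medskip\noindent{\bf 2. Barriers.}
The surfaces we need may be singular, so we describe them through touching functions, in the spirit of \cite{white}. Extend $g$ and $a$ smoothly to a thin open collar behind each wall, and count the collar as part of that wall. No energy condition is needed there.

Call a closed set $C$ a {\it $\lambda$-barrier} if $\Theta[\phi](x)\le\lambda$ whenever $\phi$ is smooth near $x\in C$, $\nabla\phi(x)\ne0$, and $\phi|_C$ has a local maximum at $x$. By (\ref{junction}), $W_i$ is a $(-\tau_i)$-barrier.

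\medskip\noindent
{\it Lemma 1. Let $h'=h^2-H^2$ on $[c,c+t]$, with $t>0$. Let $C\supset W_1$ be an $h(c)$-barrier with $\dist(C,W_2)\ge t$, and put $r=\dist(\cdot,C)$. Then $\{r\le t\}$ is an $h(c+t)$-barrier, and
\be
\cL r\le3h(c+r)\qquad\mbox{on }\{0<r<t\}
\label{lap}
\ee
in the sense of distributions.}
\medskip

Suppose that $\phi$ has a local maximum over $\{r\le t\}$ at $y$, with $\nabla\phi(y)\ne0$. Then $r(y)=t$, and near $y$ the level surface $S$ of $\phi$ lies in $\{r\ge t\}$. Let $\gamma:[0,t]\to X$ be a shortest path from $C$ to $y$, starting at $x$. It meets the walls at most at its endpoints, so it is a geodesic. It also minimizes the distance from $x$ to $S$. Hence it arrives in the direction of $\nabla\phi$, and its index form for fields vanishing at $x$ is nonnegative.

Replace $\phi$ by $\phi-\delta\dist(\cdot,y)^2$ with $\delta>0$. The new level surface $S_\delta$ still lies in $\{r\ge t\}$, and the index form increases strictly on fields that are nonzero at $y$. Every nontrivial normal Jacobi field of $S_\delta$ is nonzero at $y$, so $S_\delta$ has no focal point on $\gamma$, including $x$. Its normal exponential map then defines a smooth function $\rho$ near $\gamma$, with $|\nabla\rho|=1$, $\rho=t$ on $S_\delta$, and $\rho(\gamma(s))=s$.

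A point $x'\in C$ near $x$ is joined to $S_\delta$ by a path of length $t-\rho(x')$, so $\rho(x')\le0=\rho(x)$. The barrier property gives $\Theta[\rho](x)\le h(c)$, and integrating (\ref{ray}) gives $\Theta[\rho](y)\le h(c+t)$. Letting $\delta\to0$ proves the first claim.

For the second, recall that the distance from a closed set is locally semiconcave off that set \cite{mm}. So $r$ is twice differentiable almost everywhere, and the singular part of $\cL r$ is nonpositive. At a point $y$ of twice differentiability, let $\phi$ be the quadratic Taylor polynomial of $r$ minus $\delta\dist(\cdot,y)^2$. Then $\phi\le r$ near $y$, with equality at $y$, and the first claim gives $\Theta[\phi](y)\le h(c+r(y))$. Along the shortest geodesic from $C$, continued through $y$, we have $\phi(\gamma(s))\le s$ with equality at $y$. Thus $\nabla\phi=\gamma'$ and $\nabla^2\phi(\gamma',\gamma')\le0$ at $y$, so that
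\be
\cL\phi=3\Theta[\phi]+\nabla^2\phi(\gamma',\gamma')\le3h(c+r(y)).
\ee
Letting $\delta\to0$ proves (\ref{lap}).

The lemma has a mirror image in which the walls are exchanged, since $-h(\ell-z)$ solves the same equation as $h(z)$. We use it freely, and write $r_i=\dist(\cdot,W_i)$.

\medskip\noindent{\bf 3. Proof of (I).}
Let $d=\dist(W_1,W_2)$, and solve $h'=h^2-H^2$ with $h(0)=-\tau_1<\tau_2$. Suppose that $h$ does not reach $\tau_2$ for $z\le d$. Since $h'\ge-H^2$, it then exists on $[0,d]$, and $h(d)<\tau_2$. By Lemma 1, $\{r_1\le d\}$ is an $h(d)$-barrier. This set touches $W_2$. Testing it with the outward signed distance from $W_2$ and using (\ref{junction}), we get $\tau_2\le h(d)$, a contradiction. So $h$ reaches $\tau_2$ at some $\ell\le d$. A nonconstant solution of an autonomous first order equation has $h'\ne0$ everywhere. Therefore $h^2>H^2$ on $[-\tau_1,\tau_2]$, and $\ell$ is given by (\ref{ell}).

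Suppose now that $d=\ell$. The function $q=r_1+r_2-\ell$ is nonnegative and vanishes on a shortest path between the walls. Near any interior zero, Lemma 1 gives
\be
\cL q\le3\left[h(r_1)-h(\ell-r_2)\right]\le{\rm const}\cdot q .
\ee
By the strong maximum principle for weak supersolutions \cite{gt}, $q$ vanishes near that point, and hence on all of $X$. The function $z=r_1=\ell-r_2$ then satisfies $\cL z=3h(z)$, so it is smooth, with $|\nabla z|=1$. Equality holds in (\ref{ray}), which forces $B=0$. Consequently $\partial_zA=h$ and $\nabla^2z=-h\,(g-dz\otimes dz)$. Integrating along the flow of $\nabla z$ gives $a=b(x)a_0(z)$ and $g=dz^2+a_0^{-2}ds_F^2$, which is (\ref{split}). Conversely, (\ref{split}) has $d=\ell$.

\medskip\noindent{\bf 4. Separating surfaces.}
The next lemma is Perron's method \cite{ishii} applied to sets. It replaces the area minimization used in \cite{gromov} and needs no regularity theory, so it works in every dimension.

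\medskip\noindent
{\it Lemma 2. Let $O$ be an open set whose closure is a $(-\lambda)$-barrier, and let $P$ be a $\lambda$-barrier disjoint from $O$. Then there is a $\lambda$-barrier $L\supset P$, disjoint from $O$, such that the closure $R$ of its complement is a $(-\lambda)$-barrier.}
\medskip

Let $L$ be the closure of the union of all $\lambda$-barriers disjoint from $O$. It contains $P$ and is disjoint from $O$. In testing a barrier at $x$ we may assume that the local maximum is strict, since subtracting $\dist(\cdot,x)^4$ does not change $\Theta[\phi](x)$.

Suppose that $\phi|_L$ has a strict local maximum at $x$, with $\nabla\phi(x)\neq0$. Choose barriers $C_i$ in the union and points $x_i\in C_i$ converging to $x$. Let $y_i$ maximize $\phi$ over the part of $C_i$ in a fixed small closed ball about $x$. Since $\phi(y_i)\ge\phi(x_i)\to\phi(x)$, strictness implies $y_i\to x$. Then $\Theta[\phi](y_i)\le\lambda$ for large $i$, and so $\Theta[\phi](x)\le\lambda$. Thus $L$ is a $\lambda$-barrier.

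Suppose next that $R$ is not a $(-\lambda)$-barrier. Then some $\phi|_R$ has a strict local maximum at a point $x$, with $\phi(x)=0$, $\nabla\phi(x)\ne0$ and $\Theta[\phi](x)>-\lambda$. Since $\bar O\subset R$ is a $(-\lambda)$-barrier, $x\notin\bar O$. Choose a small closed ball $D$ about $x$, disjoint from $\bar O$, on which $\nabla\phi\ne0$ and $\Theta[\phi]>-\lambda$. Choose $\delta>0$ so that $\phi<-\delta$ on $R\cap\partial D$, and set
\be
L'=L\cup\left(D\cap\{\phi\ge-\delta\}\right).
\ee
The barrier condition for $L'$ holds at points of $L$, because $L\subset L'$. Any other point of $L'$ lies in the interior of $D$, where $L'$ contains the smooth region $\{-\phi\le\delta\}$. The boundary of that region has $\Theta[-\phi]<\lambda$, so the condition holds there too. Hence $L'$ is a $\lambda$-barrier disjoint from $O$, and $L'\subset L$. But $L'$ contains a neighborhood of $x$, contradicting $x\in R$. This proves the lemma.

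\medskip\noindent{\bf 5. Proof of the inequality in (II).}
Fix $k\ge1$ and let $\psi$ solve (\ref{model}). By Sturm's theorem it has $k$ zeros $\zeta_j$. Since $(a_0^3\psi')'=-M_k^2a_0^3\psi$, each nodal interval contains exactly one critical point $c_j$:
\be
0=c_0<\zeta_1<c_1<\dots<\zeta_k<c_k=\ell .
\ee

Let $L_0=W_1$. For $j=1,\dots,k-1$ we construct $L_j$ inductively. Assume that $L_{j-1}\supset W_1$ is an $h(c_{j-1})$-barrier at distance at least $\ell-c_{j-1}$ from $W_2$. For $L_0$ this holds by (I). Put
\be
P=\{\dist(\cdot,L_{j-1})\le c_j-c_{j-1}\},\qquad O=\{r_2<\ell-c_j\}.
\ee
These sets are disjoint. By Lemma 1, $P$ is an $h(c_j)$-barrier and $\bar O$ is a $(-h(c_j))$-barrier. Lemma 2 then supplies an $h(c_j)$-barrier $L_j\supset P$ at distance at least $\ell-c_j$ from $W_2$, together with a $(-h(c_j))$-barrier $R_j$.

Finally let $R_k=W_2$, and let $R_0$ and $L_k$ be the closures of the complements of $W_1$ and $W_2$. For $i<j<k$ the set $L_j$ contains the $(c_j-c_i)$-neighborhood of $L_i$. Together with the distances from $W_2$, this gives
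\be
\dist(L_i,R_j)\ge c_j-c_i\qquad\mbox{for }0\le i<j\le k .
\label{gap}
\ee

Define the signed distances $s_j=\dist(\cdot,L_j)-\dist(\cdot,R_j)$ and the open subsets of $X$
\be
U_j=\{\zeta_j<c_j+s_j<\zeta_{j+1}\},\qquad j=0,\dots,k,
\ee
with $\zeta_0=-\infty$ and $\zeta_{k+1}=\infty$. Note that $s_0=r_1$ and $s_k=-r_2$ on $X$. Each $U_j$ contains $L_j\cap R_j$, which is nonempty because $X$ is connected. A point of $U_i\cap U_j$ with $i<j$ would give
\be
\dist(L_i,R_j)<(\zeta_{i+1}-c_i)+(c_j-\zeta_j)\le c_j-c_i ,
\ee
contrary to (\ref{gap}). So the $U_j$ are disjoint. Let $\Psi_j=\psi(c_j+s_j)$ on $U_j$ and $\Psi_j=0$ elsewhere. These are $k+1$ nonzero Lipschitz functions.

Write $dv$ for $a^{n+2}$ times the volume element of $g$, and consider $V_j=U_j\cap\{s_j>0\}$ for $j<k$. There $s_j=\dist(\cdot,L_j)$, so $|\nabla s_j|=1$ almost everywhere and (\ref{lap}) applies. The Lipschitz function $-\psi\psi'$, evaluated at $c_j+s_j$, is nonnegative on $V_j$. It vanishes on $\partial V_j$, because $\psi'(c_j)=0=\psi(\zeta_{j+1})$. Using it as a test function in (\ref{lap}), we get
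\be
\int_{V_j}(\psi'^2+\psi\psi'')\,dv\le-\int_{V_j}3h\,\psi\psi'\,dv .
\ee
By (\ref{model}) this says that $\int_{V_j}|\nabla\Psi_j|^2dv\le M_k^2\int_{V_j}\Psi_j^2\,dv$. The mirror argument, applied to $R_j$, gives the same inequality on $U_j\cap\{s_j<0\}$. On $\{s_j=0\}$ the gradient of $\Psi_j$ vanishes almost everywhere.

Since the $U_j$ are disjoint, every $\Psi$ in the $(k+1)$-dimensional span of the $\Psi_j$ obeys
\be
\int_X|\nabla\Psi|^2dv\le M_k^2\int_X\Psi^2dv .
\label{rayleigh}
\ee
The min-max principle for (\ref{spin2}) gives $m_k\le M_k$.

\medskip\noindent{\bf 6. The case of equality.}
Suppose that $m_k=M_k$. Choose a nonzero $\Psi=\sum\beta_j\Psi_j$ orthogonal to the eigenfunctions with indices $0,\dots,k-1$. Its Rayleigh quotient is at least $m_k^2$, and by (\ref{rayleigh}) it is at most $m_k^2$. So $\Psi$ is itself an eigenfunction, and it is smooth. By unique continuation \cite{aron} it cannot vanish on an open set, so all $\beta_j\ne0$. On $V_j$ we have $\Psi=\beta_j\psi(c_j+s_j)$ with $\psi'\ne0$. Hence $s_j$ is smooth there, with unit gradient.

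Take $x\in L_j\cap R_j$ with $j<k$. By the definition of $R_j$, there are points $x'\in V_j$ arbitrarily close to $x$. Follow the gradient line of $s_j$ from $x'$. After a length less than $\zeta_{j+1}-c_j$ it reaches an interior point $y$ of $X$ with $s_j(y)=\zeta_{j+1}-c_j$. There $\Psi=0$ and $|\nabla\Psi|=|\beta_j\psi'(\zeta_{j+1})|\ne0$, so $\Psi$ takes both signs near $y$. Since it has only one sign on $U_j$, the point $y$ lies in the closure of some $U_i$ with $i\ne j$.

The case $i<j$ is excluded by (\ref{gap}), because $y\in R_j$ while $\dist(y,L_i)\le\zeta_{i+1}-c_i<c_j-c_i$. For $i>j$, (\ref{gap}) gives
\be
c_i-c_j\le(\zeta_{j+1}-c_j)+(c_i-\zeta_i),
\ee
which forces $i=j+1$. Therefore $\dist(y,R_{j+1})\le c_{j+1}-\zeta_{j+1}$. Letting $x'\to x$, we find $\dist(x,R_{j+1})\le c_{j+1}-c_j$. A nearest point of $R_{j+1}$ lies in $L_{j+1}\cap R_{j+1}$, so the step can be repeated. Starting on $W_1$ and taking $k$ steps, we get $\dist(W_1,W_2)\le\ell$. By (I) the metric has the form (\ref{split}).

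\medskip\noindent{\bf 7. The spectrum of the slab.}
By the usual factorization of the operator in (\ref{model}), the map $\psi\mapsto a_0^{3/2}\psi'$ identifies $M_1^2,M_2^2,\dots$ with the Dirichlet eigenvalues on $[0,\ell]$ of
\be
-\frac{d^2}{dz^2}+\frac94h^2-\frac32h'=-\frac{d^2}{dz^2}+\frac3{4u^2}+\frac94H^2,\qquad u=(h')^{-1/2}.
\label{dual}
\ee
Equation (\ref{ode}) implies $u'^2=1+H^2u^2$. There are two cases.

$\bullet$ If $H^2\ge0$, then $|u'|\ge1$, so $u$ exceeds the distance $\xi$ from one end of the interval. The operator $-\partial_\xi^2+3/(4\xi^2)$ has eigenfunctions $\sqrt\xi J_1(j_k\xi/\ell)$. This gives $M_k^2\le j_k^2/\ell^2+\frac94H^2$, and hence (\ref{flat}). We also have $u\ge(\ell/\pi)\sin(\pi z/\ell)$.

$\bullet$ If $H^2<0$, then $u=|H|^{-1}\sin(|H|z+\alpha)$ with $0<\alpha<\pi-|H|\ell$. Put $p=|H|\ell/\pi<1$. The argument of the sine is a convex combination of $\pi z/\ell$, with weight $p$, and $\alpha/(1-p)\in(0,\pi)$. Concavity of the sine again gives $u\ge(\ell/\pi)\sin(\pi z/\ell)$.

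The operator $-\partial_\xi^2+3/(4\sin^2\xi)$ on $(0,\pi)$ has eigenvalues $(k+\frac12)^2$, $k\ge1$. This proves (\ref{closed}) in both cases.

For $H^2<0$, enlarging the interval to the full range of positive $u$ gives $M_k^2\ge(k-1)(k+2)|H|^2$, so (\ref{tower}) is asymptotically saturated. Dropping the positive term in (\ref{dual}) and using $\ell\le(\tau_1+\tau_2)/|H|^2$ gives
\be
M_1^2\ge\frac{\pi^2|H|^4}{(\tau_1+\tau_2)^2}-\frac94|H|^2 .
\label{lower}
\ee

It remains to estimate $M_1$ for positive tensions. Use the variable $t=h/|H|$, which runs from $-\epsilon_1^{-1/2}$ to $\epsilon_2^{-1/2}$, and note that $a_0^2\propto1+t^2$. The function $f=a_0^3\psi'$ vanishes at both ends and obeys $(a_0^{-3}f')'=-M_k^2a_0^{-3}f$. Therefore
\be
\frac{M_1^2}{|H|^2}=\min_f\frac{E}{I},\qquad
E=\int\frac{(df/dt)^2\,dt}{(1+t^2)^{1/2}},\qquad
I=\int\frac{f^2\,dt}{(1+t^2)^{5/2}} .
\ee
Take $f=1-\epsilon_1t^2$ for $t<0$ and $f=1-\epsilon_2t^2$ for $t>0$. Side $i$ contributes at most $2\epsilon_i$ to $E$. Its contribution to $I$ is at least
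\be
\int_0^\infty\frac{1-2\epsilon_it^2}{(1+t^2)^{5/2}}\,dt=\frac23(1-\epsilon_i).
\ee
Hence $(2-\epsilon)M_1^2\le3\epsilon|H|^2$, which with (II) proves (\ref{light}).

For the reverse estimate, let $G(t)=\int_0^t\sqrt{1+s^2}\,ds$ and $G_i=G(\epsilon_i^{-1/2})$. Applying the Cauchy-Schwarz inequality from each end of the interval gives, for any admissible $f$,
\be
f(t)^2\le E\,\frac{(G_1+G)(G_2-G)}{G_1+G_2}\le E\left(\frac{G_1G_2}{G_1+G_2}+|G(t)|\right).
\ee
The weight $(1+t^2)^{-5/2}$ integrates to $4/3$ over the real line, and $|G|$ is integrable against it. Also $2\epsilon_iG_i\to1$ as $\epsilon_i\to0$. Thus $I/E\le(1+o(1))\,2/(3\epsilon)$, and
\be
M_1^2=\tfrac32\,\epsilon\,|H|^2\,(1+o(1))\qquad\mbox{as }\epsilon\to0 .
\ee
This is the known behavior of the ultralight mode \cite{kmp,light}. It shows that (\ref{light}) is asymptotically exact, and gives the limiting form of $H_*$ quoted in Section 4.

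\end{document}
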